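\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\title{Sharp constants for single commutators in Schatten ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that $r>2$ and $r^{-1}=p^{-1}+q^{-1}$. We show that, for each $\varepsilon>0$, every $T\in\cS_r$ is a commutator $[A,B]$ with
$\|A\|\|B\|\le(2/\pi+\varepsilon)\|T\|$ and $\|A\|_p\|B\|_q\le\sqrt2\,\zeta(r-1)^{1/r}\|T\|_r$.
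The constants $2/\pi$ and $\sqrt2$ replace the constants $6$ and $16$ of Liu and Yang, and neither can be lowered. We identify the best operator norm constant for each pair $(p,q)$. It is a step function of $r$, equal to $2/\pi$ exactly when $r\le6$. We also find the exact asymptotics of the best Schatten norm constant at both ends of the range.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Throughout, $\cH$ is an infinite-dimensional separable complex Hilbert space, $\cS_p$ is the Schatten class with norm $\|\cdot\|_p$, and $[A,B]=AB-BA$. The exponents are finite and positive, and
\begin{equation}\label{eq:exp}
r>2,\qquad r^{-1}=p^{-1}+q^{-1},\qquad \alpha=r/p,\qquad \beta=r/q=1-\alpha .
\end{equation}

In 1971, Pearcy and Topping \cite{PT} asked which compact operators are single commutators with factors in prescribed ideals. In 1977, Anderson \cite{And} found compact factors for a rank-one projection. In 1994, L.~G.~Brown \cite{Brown} showed that such factors cannot lie in $\cS_p$ and $\cS_q$ when $p^{-1}+q^{-1}\ge1/2$. See \cite{DFWW} for finite sums of commutators and \cite{BPW} for a survey.

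The size of the factors has also been studied. For trace-zero matrices, Shen, Wang and Zhi \cite{SWZ} proved the dimension-free bound asked for by Johnson, Ozawa and Schechtman \cite{JOS}. Liu \cite{Liu} used it to write every compact operator as a commutator of compact operators. Liu and Yang \cite[Theorem~1.1]{LY} then proved that, under \eqref{eq:exp}, every $T\in\cS_r$ equals some $[A,B]$ with
\[
\|A\|\|B\|\le6\|T\|,\qquad \|A\|_p\|B\|_q\le16\,\zeta(r-1)^{1/r}\|T\|_r .
\]
They also showed that $16$ cannot be replaced by a number below $1/2$. The same is trivially true of $6$. This leaves the following question.

\medskip
{\bf Question.} What are the best constants in these two inequalities, and can one pair of factors realize both?

\subsection{Main result}
\begin{theorem}\label{thm:main}
Assume \eqref{eq:exp}. For every $T\in\cS_r(\cH)$ and $\varepsilon>0$ there are $A\in\cS_p(\cH)$ and $B\in\cS_q(\cH)$ with $T=[A,B]$,
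\[
\|A\|\|B\|\le\Bigl(\frac2\pi+\varepsilon\Bigr)\|T\|
\qquad\text{and}\qquad
\|A\|_p\|B\|_q\le\sqrt2\,\zeta(r-1)^{1/r}\|T\|_r .
\]
One may take $\varepsilon=0$ if $\ker T\cap\ker T^*$ is infinite-dimensional. Neither $2/\pi$ nor $\sqrt2$ can be replaced by a smaller absolute constant, even if the other inequality is dropped.
\end{theorem}

More can be said for given exponents. Let $L_{p,q}$ be the infimum of all $C$ such that every $T\in\cS_r$ equals $[A,B]$ with $A\in\cS_p$, $B\in\cS_q$ and $\|A\|\|B\|\le C\|T\|$. Define $K_{p,q}$ in the same way by the inequality $\|A\|_p\|B\|_q\le C\|T\|_r$.

For a polynomial $\phi$ with $\phi(0)=0$ and $\phi'(0)=1$, put
\[
h_\phi(z)=\frac1z-\frac1{e^{\phi(z)}-1}.
\]
For $m\ge1$, let $\gamma_m$ be the infimum of all $\rho>0$ for which there are such a polynomial of degree at most $m$ and a number $w\in\CC$ with
\begin{equation}\label{eq:adm}
\sup_{|z|\le1/\rho}|h_\phi(z)-w|+\max\{|w|,|1-w|\}\le\rho .
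\end{equation}
If $\rho>\gamma_m$, then \eqref{eq:adm} can be satisfied with strict inequality.

\begin{theorem}\label{thm:op}
Under \eqref{eq:exp}, $L_{p,q}=\gamma_m$, where $m$ is the largest integer less than $r/2$. Moreover,
\[
\gamma_1=\gamma_2=\frac2\pi>\gamma_3,\qquad \frac1{48m}\le\gamma_m-\frac12\le\frac4m .
\]
\end{theorem}

\begin{theorem}\label{thm:sch}
Fix $0<\alpha<1$, and let $p=r/\alpha$, $q=r/(1-\alpha)$. Then
\[
\lim_{r\downarrow2}\frac{K_{p,q}}{\zeta(r-1)^{1/r}}=\sqrt{\kappa(\alpha)},\qquad
\kappa(\alpha)=\frac{2\sin\pi\alpha}{\pi\,\alpha^{1-\alpha}(1-\alpha)^{\alpha}},
\]
and $K_{p,q}\to1/2$ as $r\to\infty$.
\end{theorem}

For $p=q$ the first limit is $2/\sqrt\pi$, and it tends to $\sqrt2$ as $\alpha\to0$. All our lower bounds hold already for a rank-one projection. We do not determine $K_{p,q}$ at fixed exponents, nor whether $\varepsilon=0$ is possible for every $T$.

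\subsection{The method}
We call a solution of $[a,b]=P$, with $P$ a rank-one projection, graded if $a$ and $b$ are block shifts in opposite directions. In Section~\ref{sec:transfer} we show that the bounds of any graded solution pass to every $T\in\cS_r$, up to a factor $1+\varepsilon$. We follow the plan of compression, trace adjustment and coupling from \cite{Liu,LY}. The difference is that we correct the trace inside each small block. This removes the loss in the constants and makes the regular pairs of \cite{LY} unnecessary.

In Section~\ref{sec:pairs} we construct graded solutions. In place of Anderson's weights we use the identity $V+V^*=P$ for the Volterra operator $V$, whose norm is $2/\pi$. For $r>6$ we use spaces of entire functions.

Section~\ref{sec:lower} contains the lower bounds. If $[A,B]=P$, Brown's theorem forces the perturbation determinant of $AB$ and $BA$ to be $e^\phi$ with $\deg\phi<r/2$, which leads to \eqref{eq:adm}. For the Schatten norms, Cauchy's determinant and Jensen's formula bound the singular values of $A$ and $B$ from below in terms of a logarithmic energy.

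\section{Preliminaries}
\subsection{Schatten ideals}
All Hilbert spaces are separable, and inner products are linear in the first variable. We write $P_e$ for the projection onto the span of a unit vector $e$, and $s_j(\cdot)$ for the approximation numbers of a bounded operator. By $\cS_\infty$ we mean the bounded operators with the operator norm. We use the following known results.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \textup{(Brown \cite{Brown})} If $A\in\cS_s$, $B\in\cS_t$, $s,t<\infty$, $s^{-1}+t^{-1}\ge1/2$ and $[A,B]$ has finite rank, then $\tr[A,B]=0$.
\item \textup{(Kato--Seiler--Simon \cite[Theorem~4.1]{Simon})} On $L^2(\mathbb R)$, for $2\le s<\infty$, we have $\|f(x)g(-i\frac d{dx})\|_s^s\le\frac1{2\pi}\int|f|^s\int|g|^s$.
\item \textup{(Weyl \cite[Chapter~1]{Simon})} The eigenvalues of a compact operator $K$ satisfy $\sum\log^+|\lambda_j(K)|\le\sum\log^+s_j(K)$.
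\item \textup{(Three lines \cite[\S III.13]{GK})} Let $\Phi$ be a bounded holomorphic operator function on the strip $0\le\operatorname{Re}z\le1$, with $\|\Phi(z)\|_{p_j}\le M_j$ for $\operatorname{Re}z=j$, where $j=0,1$ and $1\le p_j\le\infty$. Then $\|\Phi(\theta)\|_{p_\theta}\le M_0^{1-\theta}M_1^\theta$, where $p_\theta^{-1}=(1-\theta)p_0^{-1}+\theta p_1^{-1}$.
\item \textup{(Szeg\H o \cite{Szego})} If a polynomial $f$ of degree at most $m$ has $|\operatorname{Re}f|\le1$ on the unit disc, then $|f'|\le m$ there.
\end{enumerate}
\end{proposition}

For the basic properties of perturbation determinants, see \cite[\S IV.3]{GK}.

\subsection{Graded pairs and chains}
\begin{definition}
A \emph{graded pair} consists of bounded operators $a,b$ on $\cL=\bigoplus_{k\in\mathbb Z}\cL_k$ whose only nonzero blocks are $a_k:\cL_k\to\cL_{k+1}$ and $b_k:\cL_{k+1}\to\cL_k$, and which satisfy $[a,b]=P_e$ for a unit vector $e\in\cL_0$. It has \emph{type $(p,q)$} if $a\in\cS_p$ and $b\in\cS_q$.
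\end{definition}

\begin{definition}
A \emph{chain} $(U,D)$ for an operator $X$ on $\cH_0$ consists of Hilbert spaces $\cH_k$ and bounded operators $U_k:\cH_k\to\cH_{k+1}$, $D_k:\cH_{k+1}\to\cH_k$ $(k\ge0)$ with
\[
D_0U_0=X,\qquad D_{k+1}U_{k+1}=U_kD_k .
\]
We regard $U,D$ as block shifts, so that $\|U\|=\sup\|U_k\|$ and $\|U\|_p^p=\sum\|U_k\|_p^p$. The chain has \emph{type $(p,q)$} if $\|U\|_p$ and $\|D\|_q$ are finite.
\end{definition}

By the arithmetic-geometric mean inequality, every block shift satisfies
\begin{equation}\label{eq:powers}
\|U^n\|\le\sup_k\|U_k\|\cdots\|U_{k+n-1}\|\le(\|U\|_p^p/n)^{n/p}.
\end{equation}
Let $Vf(y)=\int_y^1f$ on $L^2(0,1)$. Then $V+V^*$ is the projection onto the constants, and the reflection $y\mapsto1-y$ carries $V$ to $V^*$.

\begin{lemma}\label{lem:glue}
Let $X-Y=P_e$, and let $(U,D)$ and $(U',D')$ be bounded chains for $Y$ and $X$, respectively. There is a graded pair in which the blocks of $a$ are the $U_k$ and $D_k'$, and those of $b$ are the $D_k$ and $U_k'$. In particular, a chain $(U,D)$ of type $(p,q)$ for $V$ gives a graded pair with
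\[
\|a\|\|b\|=\|U\|\|D\|,\qquad\|a\|_p\|b\|_q=2^{1/r}\|U\|_p\|D\|_q .
\]
\end{lemma}
\begin{proof}
For $k\ge0$, put $\cL_k=\cH_k$, $\cL_{-k}=\cH_k'$, $a_k=U_k$, $b_k=D_k$, $a_{-k-1}=D_k'$ and $b_{-k-1}=U_k'$. Then $[a,b]$ is $X-Y$ on $\cL_0$ and zero elsewhere. For the last assertion, use the chain $(U,-D)$ for $-V$ and the chain $(D^*,U^*)$ for $V^*$.
\end{proof}

Chains can be described by seminorms. Let $|\cdot|_k$ be Hilbertian seminorms on $\cH_0$, with $|\cdot|_0$ the given norm, such that $|h|_{k+1}\le c_k|h|_k$ and $|Xh|_k\le c_k|h|_{k+1}$ for some constants $c_k$. On the Hausdorff completions $\cH_k$, the identity induces maps $U_k$ and $X$ induces maps $D_k$, and these form a chain. Conversely, a chain gives the seminorms $|h|_k=\|U^kh\|$. The chain they induce is a restriction of the original one, so no norm increases.

\subsection{Changing the norms of a chain}
The next proof uses the geometric mean of positive forms of Pusz and Woronowicz \cite{PW}.

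\begin{lemma}\label{lem:interp}
Let $(U,D)$ be a chain for $V$ with $\|U\|\le1$ and $\|D\|_r<\infty$. Then $V$ has a chain $(\widetilde U,\widetilde D)$ of type $(p,q)$ with $\|\widetilde U\|\|\widetilde D\|\le\|D\|$ and $\|\widetilde U\|_p\|\widetilde D\|_q\le\|D\|_r$.
\end{lemma}
\begin{proof}
Given Hilbertian seminorms $n_0,n_1$ on a vector space, let $\mathcal K$ be its Hausdorff completion for $(n_0^2+n_1^2)^{1/2}$. There is an operator $0\le R\le I$ on $\mathcal K$ with $n_1(h)=\|R^{1/2}h\|$. Put $w_z(t)=(1-t)^{(1-z)/2}t^{z/2}$ and $n_\theta(h)=\|w_\theta(R)h\|$. This agrees with the given seminorms for $\theta=0,1$, and $n_\theta=n_0$ if $n_1=n_0$.

Let $Z$ be a linear map into a second such space, whose data we mark by primes. Suppose that $Z$ induces operators $Z_j\in\cS_{p_j}$ for the seminorms $n_j,n_j'$, where $j=0,1$. Then $Z$ extends to $\mathcal K$, and $w_j(R')Z=Z_jw_j(R)$. In particular, $Z$ maps $\ker R$ into $\ker R'$ and $\ker(I-R)$ into $\ker(I-R')$. Let $E,E'$ be the spectral projections of $R,R'$ for $[\delta,1-\delta]$. Apply Proposition~\ref{prop:known}(4) to $E'w_z(R')Zw_z(R)^{-1}E$ and let $\delta\to0$. It follows that $Z$ induces an operator $Z_\theta$ for $n_\theta,n_\theta'$, with
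\[
\|Z_\theta\|_{p_\theta}\le\|Z_0\|_{p_0}^{1-\theta}\|Z_1\|_{p_1}^\theta .
\]

By reflection, $(D^*,U^*)$ gives a second chain for $V$. Describe both chains by seminorms, and interpolate at each level $k$ with $\theta=\alpha$. Applying the last inequality to the identity and to $V$, we obtain a chain with
\[
\|\widetilde U_k\|\le\|D_k\|^\alpha,\quad\|\widetilde U_k\|_p\le\|D_k\|_r^\alpha,\quad
\|\widetilde D_k\|\le\|D_k\|^\beta,\quad\|\widetilde D_k\|_q\le\|D_k\|_r^\beta .
\]
Since $\alpha p=\beta q=r$, the lemma follows.
\end{proof}

We also need a renorming in the manner of Rota \cite{Rota}.

\begin{lemma}\label{lem:rota}
If $X$ has a chain of type $(p,q)$ and $\|X\|<\rho$, then $X$ has a chain of type $(p,q)$ with $\|U\|,\|D\|\le\sqrt\rho$.
\end{lemma}
\begin{proof}
By scaling, assume $\rho=1$. For $h\in\cH_k$, put
$N(h)^2=\sum_{i\ge0}\sum_{j=0}^{k+i}\|D^jU^ih\|^2$.
By \eqref{eq:powers}, $\|h\|\le N(h)\le C\|h\|$ with $C$ independent of $k$. Since $UD=DU$ on $\cH_k$ for $k\ge1$, both $U$ and $D$ are contractions for $N$. Keep the norm of $\cH_0$, and give $\cH_k$, for $k\ge1$, the norm $(\|D^kh\|^2+\delta N(h)^2)^{1/2}$. These norms are uniformly equivalent to the old ones, so the type is unchanged. Every $D_k$ is now a contraction. So is $U_k$ for $k\ge1$, because $D^{k+1}Uh=XD^kh$. Finally, $U_0$ is a contraction once $\|X\|^2+\delta C^2\le1$.
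\end{proof}

\section{Local trace adjustment and block coupling}\label{sec:transfer}
Fix a graded pair $(a,b)$ of type $(p,q)$. Put $\pi_0=1$ and $\pi_n=(\|a\|_p^p/n)^{n/p}$. The recursion in the first lemma is the one that Liu and Yang \cite[\S2.4]{LY} apply to Anderson's pair.

\begin{lemma}\label{lem:stable}
If $T\in\cS_r$ and $\ker T\cap\ker T^*$ is infinite-dimensional, then $T=[A,B]$ with $\|A^n\|\le\pi_n\|T\|^{\alpha n}$ for $n\ge1$ and
\[
\|A\|\le\|a\|\|T\|^\alpha,\quad\|B\|\le\|b\|\|T\|^\beta,\quad
\|A\|_p\le\|a\|_p\|T\|_r^\alpha,\quad\|B\|_q\le\|b\|_q\|T\|_r^\beta .
\]
\end{lemma}
\begin{proof}
The space $\cL$ is infinite-dimensional, since $\tr[a,b]\ne0$. So we may write $T=P_e\otimes T_0$ on $\cL\otimes\mathcal M$. Using polar decompositions $T_k=W_k|T_k|$, define
\begin{align*}
F_k&=|T_k|^\alpha,&G_k&=W_k|T_k|^\beta,&T_{k+1}&=F_kG_k&&(k\ge0),\\
F_{k-1}&=W_k|T_k|^\alpha,&G_{k-1}&=|T_k|^\beta,&T_{k-1}&=G_{k-1}F_{k-1}&&(k\le0).
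\end{align*}
Then $F_{k-1}G_{k-1}=G_kF_k=T_k$ for all $k$. By induction and H\"older's inequality, $\|T_k\|\le\|T\|$ and $\|T_k\|_r\le\|T\|_r$. Let $A,B$ be the block shifts with blocks $a_k\otimes F_k$ and $b_k\otimes G_k$. On $\cL_k\otimes\mathcal M$ their commutator is $(a_{k-1}b_{k-1}-b_ka_k)\otimes T_k$, so $[A,B]=T$. The estimates follow block by block, using \eqref{eq:powers} for the powers.
\end{proof}

Call a closed subspace \emph{cofinite} if it has finite codimension. The selection of vectors below refines those in \cite[\S\S3--4]{Liu} and \cite[\S3]{LY}.

\begin{lemma}\label{lem:decomp}
Let $T$ be compact of infinite rank, let $\varepsilon>0$, and let $(\delta_j)$ be a positive decreasing sequence. There are an invertible $S$ with $\|S\|\|S^{-1}\|\le1+\varepsilon$ and an orthonormal sequence $(g_j)$ such that $T'=STS^{-1}$ satisfies
\[
\langle T'g_j,g_j\rangle=0,\qquad\|T'g_j\|,\ \|T'^*g_j\|\le\delta_j .
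\]
Moreover, the compression of $T'$ to $\{g_j:j\ge1\}^\perp$ and its adjoint vanish on a common infinite-dimensional subspace.
\end{lemma}
\begin{proof}
Choose $0<\eta<1$ with $(1+\eta)/(1-\eta)\le1+\varepsilon$. Every cofinite $\cN$ contains a unit vector $v$ with $Tv\ne0$ and $|\langle Tv,v\rangle|\le\eta\|Tv\|$. Indeed, take a unit vector $x\in\cN$ with $Tx\ne0$ and an orthonormal sequence $(y_j)$ in $\cN\ominus\CC x$. Since $y_j\to0$ weakly and $Ty_j\to0$, the vector $\frac\eta2x+(1-\frac{\eta^2}4)^{1/2}y_j$ works for large $j$.

Apply this repeatedly to $\cN=\mathcal F^\perp\cap T^{-1}(\mathcal F^\perp)$, where $\mathcal F$ is spanned by the earlier vectors and their images. We obtain unit vectors $v_n$ and $u_n=Tv_n/\|Tv_n\|$ with $|\langle u_n,v_n\rangle|\le\eta$, which span mutually orthogonal planes. Let $S$ be the identity on the orthogonal complement of these planes. On the $n$th plane, let $S$ send $u_n,v_n$ to unit vectors of that plane with $\langle Su_n,Sv_n\rangle=\eta i^n$. The old and new Gram matrices lie between $1-\eta$ and $1+\eta$, so $\|S\|\|S^{-1}\|\le1+\varepsilon$. Also
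\[
\langle T'Sv_n,Sv_n\rangle=\eta i^n\|Tv_n\|,\qquad\langle T'Sv_n,Sv_k\rangle=0\quad(k\ne n).
\]
For each residue class modulo $4$, the span of the corresponding $Sv_n$ meets every cofinite $\cN$ nontrivially. So $\langle T'v,v\rangle$ takes values on all four open half-axes for $v\in\cN$. By the Toeplitz--Hausdorff theorem, every cofinite $\cN$ contains a finite-dimensional $\mathcal W$ such that the numerical range of the compression of $T'$ to $\mathcal W$ contains a disc $|z|\le\sigma$ with $\sigma>0$.

We now choose mutually orthogonal spaces $\CC f_n\oplus\mathcal G_n$. At stage $n$, take a cofinite $\cN$, orthogonal to the earlier spaces, on which $T'$ and $T'^*$ have norm at most $\delta_{3n}$. Take $\mathcal W$ and $\sigma$ as above, and a cofinite $\cN'\subset\cN\ominus\mathcal W$ on which $T'$ has norm at most $\sigma/2$. By the previous paragraph, there is a unit vector $f_n$ with
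\[
f_n,\ T'f_n,\ T'^*f_n\in\cN',\qquad\langle T'f_n,f_n\rangle=0 .
\]
The space $\mathcal G=\operatorname{span}\{T'f_n,T'^*f_n\}$ is orthogonal to $f_n$, and the compression of $T'$ to $\mathcal G$ has a trace $\tau$ with $|\tau|\le\sigma$. Choose a unit vector $w\in\mathcal W$ with $\langle T'w,w\rangle=-\tau$, and put $\mathcal G_n=\mathcal G\oplus\CC w$.

The compression to $\mathcal G_n$ has trace zero, so it has zero diagonal in some orthonormal basis \cite{Fill}. List these bases successively as $(g_j)$. If $g_j\in\mathcal G_n$, then $j\le3n$, which gives the norm bounds. Each $f_n$ is orthogonal to all $g_j$, and $T'f_n,T'^*f_n\in\mathcal G_n$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:transfer}
For every $T\in\cS_r(\cH)$ and $\varepsilon>0$ there are $A\in\cS_p$ and $B\in\cS_q$ with $T=[A,B]$ and
\[
\|A\|\|B\|\le(1+\varepsilon)\|a\|\|b\|\|T\|,\qquad
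\|A\|_p\|B\|_q\le(1+\varepsilon)\|a\|_p\|b\|_q\|T\|_r .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:stable} and scaling, assume that $T$ has infinite rank and $\|T\|=1$. For $0<\eta<1$ and $j\ge1$, set
\[
\lambda_j=\eta2^{-j},\qquad R_j=\sum_{n\ge0}2^n\pi_n\lambda_j^{-n-1},\qquad\delta_j=\eta4^{-j}/R_j .
\]
Apply Lemma~\ref{lem:decomp} with $\|S\|\|S^{-1}\|\le1+\eta$. Put $P_j=P_{g_j}$ and $Q=I-\sum P_j$. Lemma~\ref{lem:stable} gives $QT'Q=[A_0,B_0]$ on $Q\cH$. As $\|T'\|\le2$, we have $\|(A_0-\lambda_j)^{-1}\|\le R_j$. Define $A'=A_0\oplus\sum\lambda_jP_j$ and
\[
Z=\sum_j(A_0-\lambda_j)^{-1}QT'P_j-\sum_jP_jT'Q(A_0-\lambda_j)^{-1}Q+\sum_{i\ne j}\frac{P_iT'P_j}{\lambda_i-\lambda_j}.
\]
For $i<j$ we have $\lambda_i-\lambda_j\ge\lambda_j\ge1/R_j$. Hence $\|Z\|_1\le\sum_j2jR_j\delta_j\le\eta$. Since $P_jT'P_j=0$, termwise computation gives $[A',Z]=T'-QT'Q$. Thus $T'=[A',B']$ with $B'=(B_0\oplus0)+Z$.

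The operators $A',B'$ differ from $A_0\oplus0$, $B_0\oplus0$ by at most $\eta$ in trace norm. Both norms of $QT'Q$ exceed those of $T$ by a factor of at most $1+\eta$. So $A=S^{-1}A'S$ and $B=S^{-1}B'S$ satisfy the estimates when $\eta$ is small.
\end{proof}

\section{Construction of graded pairs}\label{sec:pairs}
\subsection{A chain for the Volterra operator}
\begin{proposition}\label{prop:volterra}
There is a graded pair with $\|a\|\|b\|\le2/\pi$ and $\|a\|_p\|b\|_q<\sqrt2\,\zeta(r-1)^{1/r}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:glue} and~\ref{lem:interp}, it suffices to find a chain for $V$ with
\begin{equation}\label{eq:goal}
\|U\|\le1,\qquad\|D\|\le2/\pi,\qquad\|D\|_r^r<2^{r/2-1}\zeta(r-1).
\end{equation}
Write $y$ for multiplication by the variable, and let $C_k=y^{(k-1)/2}Vy^{-k/2}$ for $k\ge1$. The unitary substitution $y=e^{-s}$ turns $C_k$ into multiplication by $e^{-s/2}1_{s>0}$ followed by convolution with $e^{-ks/2}1_{s>0}$. For $0\le t\le2$, Proposition~\ref{prop:known}(2) and Jensen's inequality give
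\begin{equation}\label{eq:Ck}
\|C_k\|_{2+t}^{2+t}\le\frac{2k^{-1-t}}{2+t}\cdot\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos\theta)^t\,d\theta\le\frac{2\cdot2^{t/2}}{2+t}\,k^{-1-t}.
\end{equation}
Taking $t=2$ gives $\|C_k\|^2\le k^{-3/2}$. Direct integration also gives
\begin{equation}\label{eq:HS}
\|V^jy^{-k/2}\|_2^2=\frac1{((j-1)!)^2(2j-1)(2j-k)}\qquad(k<2j).
\end{equation}

Put $c=\pi^2/4$ and $N_j=c^jV^{*j}V^j$. The eigenvalues of $N_1$ are $(2n-1)^{-2}$, $n\ge1$, so $N_2\le N_1\le I$. Define $|f|_k^2=\frac12\langle Q_kf,f\rangle$, where
\[
Q_0=2I,\quad Q_1=I+N_1,\quad Q_2=y+N_1,\quad Q_3=y^2+N_2,\quad Q_k=y^{k-1}\ \ (k\ge4).
\]
This sequence decreases, so $\|U\|\le1$. We claim that $cV^*Q_kV\le Q_{k+1}$, which means $\|D\|\le2/\pi$. For $k=0$ this is $N_1\le I$. For $k=1,2,3$ it reduces to
\[
N_2\le y,\qquad cV^*yV\le y^2,\qquad cV^*y^2V+N_3\le y^3 .
\]
By \eqref{eq:Ck} and \eqref{eq:HS}, these follow from $c^2/9<1$, $2^{-3/2}c<1$ and $3^{-3/2}c+c^3/60<1$. For $k\ge4$, $D_k$ has the same singular values as $C_k$, and $k^{-3/2}c<1$.

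Next we estimate the first four blocks. We have
\[
\|D_0\|_2^2=\frac2c\sum_{n\ge1}\frac1{(2n-1)^2+1}=\frac2\pi\tanh\frac\pi2<0.584,\qquad
\|D_3\|_2^2=\frac13+\frac{c^2}{60}<0.435 .
\]
For $k=1,2$, put $M=y^{-k/2}N_ky^{-k/2}$. Put $M'=y^{-1/2}N_2y^{-1/2}$ if $k=1$, and $M'=cC_2^*C_2$ if $k=2$. Then
\[
c\|D_k\|_2^2=\tr\bigl((I+M)^{-1}(M+M')\bigr)\le\tr M+\tr M'-\frac{\tr M^2+\tr MM'}{1+\|M\|_2},
\]
because $(I+M)^{-1}\le I-M/(1+\|M\|_2)$. For $y\le y'$, the symmetric kernels of $V^*V$, $V^*yV$ and $V^{*2}V^2$ are $y$, $y^2/2$ and $y^2(3y'-y)/6$. Integrating them gives
\[
\begin{array}{c|cccc|c}
k&\tr M&\tr M'&\tr M^2&\tr MM'&\|D_k\|_2^2\\\hline
1&c&c^2/9&c^2/2&c^3/16&<0.687\\
2&c^2/6&c/2&17c^4/720&c^3/24&<0.598
\end{array}
\]
Hence $\sum_{k\le3}\|D_k\|_2^2<2.304<7/3$.

Let $t=r-2\in(0,2]$ and $Z=\sum_{k\ge4}k^{-1-t}$, so that $Z\ge4^{-t}/t$. By \eqref{eq:Ck},
\begin{equation}\label{eq:Dr}
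\|D\|_r^r<\frac73\Bigl(\frac2\pi\Bigr)^t+\frac{2\cdot2^{t/2}}{2+t}Z .
\end{equation}
This is at most $2^{t/2}\zeta(1+t)$ provided that
\[
\Psi(t):=\Bigl(\frac\pi{\sqrt2}\Bigr)^t\Bigl(1+2^{-1-t}+3^{-1-t}+\frac{4^{-t}}{2+t}\Bigr)\ge\frac73 .
\]
The function $\Psi$ is convex, being a sum of log-convex functions. Also $\Psi(0)=7/3$ and
$\Psi'(0)=\frac73\log\frac\pi{\sqrt2}-\frac32\log2-\frac13\log3-\frac14>0.2$.
This proves \eqref{eq:goal} for $r\le4$. For $r>4$, we use $\|D\|\le1$ and \eqref{eq:Dr} with $t=2$ to get $\|D\|_r^r\le\|D\|_4^4<2$, which suffices.
\end{proof}

\subsection{Fractional integration}
\begin{proposition}\label{prop:frac}
For fixed $\alpha$, $\limsup_{r\downarrow2}(r-2)K_{p,q}^r\le\kappa(\alpha)$.
\end{proposition}
\begin{proof}
Let $J^\theta f(x)=\Gamma(\theta)^{-1}\int_0^x(x-x')^{\theta-1}f(x')\,dx'$ on $L^2(0,1)$, so that $J^\alpha J^\beta=J^\beta J^\alpha=V^*$. Let $\tau$ be continuous and piecewise linear on $[0,1]$, with slopes at least $\sigma_0>0$. Put $J_n^\theta=e^{-n\tau}J^\theta e^{n\tau}$. Then
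\[
U_{n-1}=J_n^\alpha e^{-\tau},\qquad D_{n-1}=e^\tau J_n^\beta\qquad(n\ge1)
\]
is a chain for $V^*$, and by reflection it gives one for $V$.

Split $U_{n-1}$ into blocks according to the intervals on which $\tau$ is linear. On an interval with slope $\sigma$, the diagonal block of $J_n^\alpha$ is a compression of the Fourier multiplier $(n\sigma+i\xi)^{-\alpha}$. Since $\frac1{2\pi}\int|n\sigma+i\xi|^{-r}d\xi\le\frac12(n\sigma)^{1-r}$, Proposition~\ref{prop:known}(2) bounds the $p$th power of the $\cS_p$ norm of the diagonal part by $\frac12n^{1-r}\int_0^1e^{-p\tau}(\tau')^{1-r}$.

Each nonzero off-diagonal block of $J_n^\alpha$ is a product of contractions and the operator on $L^2(0,\infty)$ with kernel $\Gamma(\alpha)^{-1}(s+t)^{\alpha-1}e^{-n\sigma_0(s+t)}$. Here $s,t$ are the distances from a point separating the two intervals. This operator is positive, since its kernel is a positive mixture of kernels $e^{-u(s+t)}$, and its trace is $\frac12(n\sigma_0)^{-\alpha}$. Minkowski's inequality gives
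\[
\|U\|_p\le\Bigl(\frac{\zeta(r-1)}2\int_0^1e^{-p\tau}(\tau')^{1-r}\Bigr)^{1/p}+C_\tau\zeta(r)^{1/p}.
\]
The same bound holds for $\|D\|_q$, with $q$ and $e^{q\tau}$ in place of $p$ and $e^{-p\tau}$. By Lemma~\ref{lem:glue} and Proposition~\ref{prop:transfer},
\[
K_{p,q}^r\le2(\|U\|_p\|D\|_q)^r\le2\alpha^\alpha\beta^\beta(\|U\|_p^p+\|D\|_q^q).
\]
Therefore, with $F(t)=e^{-2t/\alpha}+e^{2t/\beta}$,
\[
\limsup_{r\downarrow2}(r-2)K_{p,q}^r\le\alpha^\alpha\beta^\beta\int_0^1\frac{F(\tau)}{\tau'} .
\]
By approximation this holds for every $\tau\in C^1[0,1]$ with $\tau'>0$. Let $I_l=\int_{-l}^ldt/F(t)$, and solve $\tau'=I_lF(\tau)$ with $\tau(0)=-l$. Then $\tau(1)=l$, and the last integral is $1/I_l$. As $l\to\infty$, $I_l\to\pi\alpha\beta/(2\sin\pi\alpha)$, which gives $\kappa(\alpha)$.
\end{proof}

\subsection{Pairs with a prescribed determinant}
Write an operator $X$ on $\CC u\oplus\mathcal E$ as a matrix $(X_{ij})_{i,j=0,1}$, and let $\ell$ be the coordinate along $u$. For small $z$, the Schur complement formula gives
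\begin{equation}\label{eq:schur}
\ell\bigl((I-zX)^{-1}u\bigr)=\frac1{1-z\sigma_X(z)},\qquad\sigma_X(z)=X_{00}+zX_{01}(I-zX_{11})^{-1}X_{10}.
\end{equation}
In particular, $\sigma_X=h_\phi$ if and only if $1+z\ell((I-zX)^{-1}u)=e^{\phi(z)}$.

\begin{proposition}\label{prop:entire}
If $m<r/2$ and $\gamma>\gamma_m$, there is a graded pair of type $(p,q)$ with $\|a\|\|b\|\le\gamma$.
\end{proposition}
\begin{proof}
Choose $\rho\in(\gamma_m,\gamma)$, and $\phi,w$ satisfying \eqref{eq:adm} strictly. Put $E=e^\phi$. We construct operators with $X-Y=P_u$ and $\|X\|,\|Y\|\le\rho$, each having chains of both types $(p,q)$ and $(q,p)$. Lemmas~\ref{lem:rota} and~\ref{lem:glue} then finish the proof.

\emph{The chains.} Fix $m<s<r/2$ and put $\omega(t)=\Gamma(t+1)^{1/s}$. For $t\ge0$, let $\mathcal F_t$ be the space of entire functions $f=\sum f_nz^n$ with $|f|_t^2=\sum\omega(n+t)^2|f_n|^2<\infty$. Let $Sf=(f-f(0))/z$. Stirling's formula bounds the diagonal weights of the inclusion $\mathcal F_{t+\beta}\to\mathcal F_t$ and the weights of $S:\mathcal F_t\to\mathcal F_{t+\beta}$ by
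\begin{equation}\label{eq:weights}
C(n+t+1)^{-\beta/s}\quad\text{and}\quad C(n+t+1)^{-\alpha/s},
\end{equation}
respectively. By Cauchy's estimate, the $n$th Taylor coefficients of $E$ and $1/E$ have modulus at most $C^nn^{-n/m}$. Since $\Gamma(n+t+1)\le2^{n+t+1}n!\,\Gamma(t+1)$ and $s>m$,
\begin{equation}\label{eq:SE}
|SE|_{t+\beta},\ |S(1/E)|_{t+\beta}\le C2^t\omega(t).
\end{equation}

Let $\cH_k=\{(f,g)\in\mathcal F_{k\beta}\times\mathcal F_{k\beta}:f=Eg\}$, with squared norm $|f|_{k\beta}^2+16^{-k}|g|_{k\beta}^2$. This is a Hilbert space, and $f(0)=g(0)$ on it. Define
\[
X(f,g)=\bigl(Sf,\ Sg-f(0)S(1/E)\bigr),\qquad Y(f,g)=\bigl(Sf-f(0)SE,\ Sg\bigr).
\]
Both maps preserve the relation $f=Eg$. Let $U_k:\cH_k\to\cH_{k+1}$ be given by the formula for $X$, and let $D_k$ be the inclusion. By \eqref{eq:SE} and $|f(0)|\le|f|_t/\omega(t)$, the rank-one term in $U_k$ has norm at most $C2^{-k}$. By \eqref{eq:weights},
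\[
\|U\|_p^p+\|D\|_q^q\le C+C\sum_{n,k\ge0}(n+k\beta+1)^{-r/s}<\infty .
\]
So $X$, acting on $\cH_0$, has a chain of type $(p,q)$, and in particular it is compact. The space $\cH_0$ is unchanged if we interchange $p$ and $q$, and it is symmetric under $(f,g,E)\mapsto(g,f,1/E)$. This gives the other three chains.

\emph{The norm on $\cH_0$.} We have $X-Y=\ell(\cdot)u$, where $\ell(f,g)=f(0)$, $u=(SE,-S(1/E))$ and $\ell(u)=1$. Decompose $\cH_0$ as the direct sum of $\CC u$ and $\ker\ell$. Since $\ell(X^nu)=(S^{n+1}E)(0)$, \eqref{eq:schur} gives $\sigma_X=h_\phi$ near $0$. If $(f,g)\in\ker\ell$ is an eigenvector of $X_{11}$ with eigenvalue $\mu\ne0$, then $(1-\mu z)f=f'(0)(E-1)$. Hence $E(1/\mu)=1$, so $1/\mu$ is a pole of $h_\phi$, and $|\mu|<\rho$. Thus $X_{11}$ has spectral radius less than $\rho$.

We now use the storage function from the strict bounded real lemma; see \cite{BGH}. Put $R=\max\{|w|,|1-w|\}$ and $d=\rho-R$. For $\xi_0\in\ker\ell$ and $(t_n)\in\ell^2$, set
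\begin{gather*}
\xi_{n+1}=\rho^{-1}(X_{10}t_n+X_{11}\xi_n),\qquad o_n=(X_{00}-w)t_n+X_{01}\xi_n,\\
\|\xi_0\|_*^2=\sup_{(t_n)}\sum_{n\ge0}\Bigl(\frac{|o_n|^2}{\rho d}+\delta\|\xi_n\|^2-\frac d\rho|t_n|^2\Bigr).
\end{gather*}
The sum is a bounded Hermitian form in $(\xi_0,(t_n))$. If $\xi_0=0$, then $\sum o_nz^n=(h_\phi(z/\rho)-w)\sum t_nz^n$, and the multiplier has modulus less than $d$ on the closed unit disc. So for small $\delta>0$ the form is uniformly negative definite in $(t_n)$. Its supremum over $(t_n)$ is then a bounded Hermitian form in $\xi_0$, and it is at least $\delta\|\xi_0\|^2$. Hence $\|\cdot\|_*$ is an equivalent Hilbert norm on $\ker\ell$. Separating the term $n=0$ gives, for all $t_0$ and $\xi_0$,
\[
\frac\rho d|o_0|^2+\|X_{10}t_0+X_{11}\xi_0\|_*^2\le\rho d|t_0|^2+\rho^2\|\xi_0\|_*^2 .
\]
For $\lambda\in\{0,1\}$, the Cauchy--Schwarz inequality gives
\[
|(X_{00}-\lambda)t_0+X_{01}\xi_0|^2\le(R|t_0|+|o_0|)^2\le\rho R|t_0|^2+\frac\rho d|o_0|^2 .
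\]
Give $tu+\xi$ the squared norm $|t|^2+\|\xi\|_*^2$. Then $X-Y=P_u$, and adding the last two inequalities shows that $\|X\|,\|Y\|\le\rho$. An equivalent norm on $\cH_0$ does not change the type of a chain.
\end{proof}

\section{Lower bounds for a rank-one commutator}\label{sec:lower}
In this section, $A\in\cS_p(\cH)$, $B\in\cS_q(\cH)$ and $[A,B]=P_e$.

\subsection{The operator norm}
\begin{proposition}\label{prop:oplower}
If $m$ is the largest integer less than $r/2$, then $\|A\|\|B\|\ge\gamma_m$.
\end{proposition}
\begin{proof}
Let $X=AB$, $Y=BA$ and $\rho>\|A\|\|B\|$. For small $z$,
\[
1+z\langle(I-zX)^{-1}e,e\rangle=\det\bigl((I-zY)(I-zX)^{-1}\bigr)=e^{\phi(z)},
\]
where $\phi(z)=\sum_{n\ge1}\tr(X^n-Y^n)z^n/n$. The finite-rank operator $X^n-Y^n$ equals $[A,B(AB)^{n-1}]$, and the reciprocals of the Schatten exponents of these two factors add up to $n/r$. By Proposition~\ref{prop:known}(1), its trace vanishes for $n\ge r/2$. So $\phi$ is a polynomial of degree at most $m$, and $\phi'(0)=1$. By \eqref{eq:schur} on $\CC e\oplus e^\perp$, $h_\phi=\sigma_X$ on $|z|\le1/\rho$.

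The set $\Omega=\{\lambda:\|X-\lambda P_e\|\le\rho\}$ contains $0$ and $1$, and it is a closed disc \cite{DKW}. To see this, express the condition as positivity of
$\left(\begin{smallmatrix}\rho&X-\lambda P_e\\(X-\lambda P_e)^*&\rho\end{smallmatrix}\right)$.
The block on $e^\perp\oplus e^\perp$ is positive and invertible. Its Schur complement is a $2\times2$ matrix with constant diagonal and off-diagonal entry $w-\lambda$, for some $w$. So $\Omega$ has centre $w$ and radius $R\ge\max\{|w|,|1-w|\}$.

Let $\lambda\in\Omega$, $|z|\le1/\rho$ and $\xi=(I-zX_{11})^{-1}X_{10}$. The operator $X-\lambda P_e$ maps $(1,z\xi)$ to $(h_\phi(z)-\lambda,\xi)$. Comparing norms gives $|h_\phi(z)-\lambda|\le\rho$. Maximizing over $\lambda\in\Omega$ gives $|h_\phi(z)-w|+R\le\rho$, and hence \eqref{eq:adm}.
\end{proof}

\subsection{The Schatten norms}
For a compact $K$ with $1\notin\sigma(K)$, put
\[
\Lambda_n(K)=\sum_{j=1}^n\log s_j\bigl((I-K)^{-1}\bigr).
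\]
Each term is nonnegative, since $(I-K)^{-1}$ has essential norm $1$.

\begin{lemma}\label{lem:jensen}
Let $K$ be compact with no eigenvalue of modulus $1$. Let $0<\delta<1$ and $d=1+\#\{j:s_j(K)>1/2\}$. Then
\[
\frac1{2\pi}\int_0^{2\pi}\Lambda_n(e^{i\theta}K)\,d\theta\le\sum_j\log^+\frac{s_j(K)}{1-\delta}+n\log\frac{4(1+\|K\|)d^2}\delta .
\]
\end{lemma}
\begin{proof}
Choose a projection $Q$ of rank $d$ with $\|KQ^\perp\|\le1/2$. Put $M(z)=Q(I-zK)^{-1}Q$. For $|z|=1$ and $R=Q^\perp(I-zQ^\perp KQ^\perp)^{-1}$, block inversion gives
\[
(I-zK)^{-1}=R+(Q+zRKQ)M(z)(Q+zQKR).
\]
Hence $s_j((I-zK)^{-1})\le4(1+\|K\|)\max\{1,s_j(M(z))\}$. The product of the first $n$ maxima is $\|\wedge^kM(z)\|$ for some $0\le k\le n$. It is therefore at most $d^k|\Delta|$ for some $k\times k$ minor $\Delta$ of $M(z)$.

Let $W$ be a random matrix on $Q\cH$ with independent entries, uniform on the circle of radius $\delta/d$. Then $\|W\|\le\delta$. The function $f_W(z)=\det(I-zWM(z))$ is affine in each entry of $W$, and $\pm z^k\Delta$ is the coefficient of a monomial of degree $k$. The mean of $\log|c_0+c_1e^{i\theta}|$ is $\log\max\{|c_0|,|c_1|\}$. Applying this to one entry at a time gives $\mathbb E\log|f_W(z)|\ge\log|\Delta|+k\log(\delta/d)$. Thus
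\[
\Lambda_n(zK)\le\mathbb E\log|f_W(z)|+n\log\bigl(4(1+\|K\|)d^2/\delta\bigr).
\]
For fixed $W$, $f_W(z)=\det((I-z(K+W))(I-zK)^{-1})$ is meromorphic and $f_W(0)=1$. Its zeros, with multiplicity, are among the reciprocals of the eigenvalues of $K+W$. By Jensen's formula and Proposition~\ref{prop:known}(3), the mean of $\log|f_W|$ on the unit circle is at most $\sum\log^+(s_j(K)+\delta)$. Since $\log^+(s+\delta)\le\log^+(s/(1-\delta))$, Fubini's theorem completes the proof.
\end{proof}

The complex in the next proof is the monad of the ADHM construction \cite{ADHM}, and the determinant is a determining function in the sense of Carey and Pincus \cite{CP}.

\begin{lemma}\label{lem:cauchy}
There are continuous real functions $\varphi_A(z,w)$, $\varphi_B(z,w)$, defined for $z\notin\sigma(A)$ and $w\notin\sigma(B)$, with the following properties.
\begin{enumerate}
\item $\varphi_A-\varphi_B=\operatorname{Re}\Phi(1/z,1/w)$, where $\Phi(s,t)$ is entire and its coefficient of $st$ is $1$.
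\item $|\varphi_A(z,w)|\le\log(1+\|(A-z)^{-1}\|)$.
\item For distinct points $w_1,\dots,w_n,w_1',\dots,w_n'$ outside $\sigma(B)$,
\begin{multline*}
\sum_i\bigl(\varphi_A(z,w_i)-\varphi_A(z,w_i')\bigr)+\log\frac{\prod_{i<j}|w_i-w_j||w_i'-w_j'|}{\prod_{i,j}|w_i-w_j'|}\\
\le\Lambda_n(A/z)+n\log\Bigl(\frac n{|z|}+\sum_{i,j}\frac1{|w_i-w_j'|}\Bigr).
\end{multline*}
\end{enumerate}
Properties \textup{(2)} and \textup{(3)} also hold for $\varphi_B$, with the roles of $(A,z)$ and $(B,w)$ interchanged.
\end{lemma}
\begin{proof}
Write $A_z=A-z$ and $B_w=B-w$. Define $d_0:\cH\to\cH\oplus\cH\oplus\CC$ and $d_1:\cH\oplus\cH\oplus\CC\to\cH$ by
\[
d_0h=(A_zh,B_wh,\langle h,e\rangle),\qquad d_1(u,v,c)=B_wu-A_zv+ce .
\]
Then $d_1d_0=0$. The vectors $\xi_A=(0,A_z^{-1}e,1)$ and $\xi_B=(-B_w^{-1}e,0,1)$ lie in $\ker d_1$. Every $\xi=(u,v,c)\in\ker d_1$ satisfies
\begin{equation}\label{eq:split}
\xi=\ell_A(\xi)\xi_A+d_0A_z^{-1}u=\ell_B(\xi)\xi_B+d_0B_w^{-1}v,
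\end{equation}
where $\ell_A(\xi)=c-\langle A_z^{-1}u,e\rangle$ and $\ell_B(\xi)=c-\langle B_w^{-1}v,e\rangle$. As functionals on $\ker d_1$, both have kernel $\ran d_0$. Let $\varphi_A,\varphi_B$ be the logarithms of their norms on $\ker d_1$. They are continuous because $d_1$ is onto. Property (2) follows from the formula for $\ell_A$ and from $\ell_A(\xi_A)=1$.

For (1), put $s=1/z$, $t=1/w$, $G=I-sA$ and $H=I-tB$. Evaluation at $\xi_B$ gives $\ell_A=E\ell_B$, where
\[
E=1+st\langle G^{-1}H^{-1}e,e\rangle=\det(GHG^{-1}H^{-1}).
\]
If $K$ is invertible and $K-I$ has finite rank, then
\[
(KG)H(KG)^{-1}H^{-1}=K(GHG^{-1}H^{-1})(HK^{-1}H^{-1}).
\]
So the determinant is unchanged by an invertible finite-rank modification of $G$, and likewise of $H$. Since $A$ and $B$ have finite-rank perturbations of arbitrarily small norm, $E$ extends to a zero-free entire function of $(s,t)$. Take $\Phi=\log E$ with $\Phi(0,0)=0$.

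For (3), fix $z$. Let $\xi=(u,v,c)$ and $\xi'=(u',v',c')$ be unit vectors in $\ker d_1\ominus\ran d_0$ at $w$ and $w'$. Put $\ell=\ell_A(\xi)$ and $\ell'=\ell_A(\xi')$, so that $|\ell|=e^{\varphi_A(z,w)}$ and $|\ell'|=e^{\varphi_A(z,w')}$. The vector $\xi_A$ does not depend on $w$, and \eqref{eq:split} at $w'$ gives $\langle\xi_A,\xi'\rangle=1/\ell'$. The maps $d_0$ at $w$ and $w'$ differ by $h\mapsto(0,(w'-w)h,0)$. Pairing \eqref{eq:split} at $w$ with $\xi'$ therefore gives
\[
\frac{\ell/\ell'}{w-w'}=\frac{\langle\xi,\xi'\rangle}{w-w'}+\langle A_z^{-1}u,v'\rangle .
\]
Read this as an identity of $n\times n$ matrices, with $w=w_i$ and $w'=w_j'$. By Cauchy's determinant formula, the logarithm of the modulus of the determinant on the left is the left side of (3). The $k$th singular value on the right is at most
\[
\sum_{i,j}|w_i-w_j'|^{-1}+\frac n{|z|}s_k\bigl((I-A/z)^{-1}\bigr).
\]
As $s_k((I-A/z)^{-1})\ge1$, multiplying these bounds proves (3). For $\varphi_B$, use the second identity in \eqref{eq:split} in the same way.
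\end{proof}

\begin{proposition}\label{prop:schlower}
For $2<r\le3$ there is a constant $C$, depending only on $\alpha$, such that
\[
(\|A\|_p\|B\|_q)^r\ge\frac{\kappa(\alpha)}{r-2}-C\log\frac2{r-2}.
\]
\end{proposition}
\begin{proof}
Replacing $(A,B)$ by $(tA,B/t)$, we may assume that $\|A\|_p^p=\alpha M$ and $\|B\|_q^q=\beta M$ for some $M>0$. Then $(\|A\|_p\|B\|_q)^r=\alpha^\alpha\beta^\beta M$. Put $\delta=1/(2+M)$. Below, $C$ depends only on $\alpha$.

\emph{A test function.} Write $z=e^{x+i\theta}$, $w=e^{y+i\theta'}$, $X=e^{px}$ and $Y=e^{qy}$. Let $\mathrm B$ be the beta function value $\mathrm B(2/p,2/q)$. For $0<\eta<1$, put
\[
\psi(R)=\bigl(\max\{R,\eta\}^{-2/r}-1\bigr)_+,\qquad
g(x,y)=\frac{p^2q^2}{\mathrm B}\,e^{x+y}XY\,|\psi'(X+Y)| .
\]
The function $g$ vanishes unless $x,y<0$. Define
\[
\mathcal I(\varphi)=\int\varphi(z,w)\,g(x,y)\cos(\theta+\theta')\,dx\,dy\,\frac{d\theta\,d\theta'}{4\pi^2}.
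\]
By Lemmas~\ref{lem:cauchy}(2) and~\ref{lem:jensen}, the angular mean of $|\varphi_A|$ is $O(1/X)$ for $x<0$, outside a countable set. Since $\psi'$ is bounded, $\mathcal I(\varphi_A)$ converges absolutely, and so does $\mathcal I(\varphi_B)$. Lemma~\ref{lem:cauchy}(1) gives
\begin{equation}\label{eq:linear}
\mathcal I(\varphi_A)-\mathcal I(\varphi_B)=\frac12\iint e^{-x-y}g\,dx\,dy=\frac{pq}{2\mathrm B}\int_0^1\psi .
\end{equation}

\emph{An estimate for fixed $z$.} Fix $z$ with $x<0$, such that $A$ has no eigenvalue of modulus $|z|$. Put $\mu(y)=g(x,y)/(p^2X)$, and consider on the disc $|w|<1$ the signed measure
\[
d\nu=\mu(y)\cos(\theta+\theta')\,dy\,\frac{d\theta'}{2\pi}.
\]
Its density with respect to area is bounded by $CX^{-2}$. We have $\nu=\tau(\nu_+-\nu_-)$, where $\nu_\pm$ are the normalized positive and negative parts and
\[
0<\tau=\frac1\pi\int\mu\,dy\le CX^{1/p}\int_0^\infty\frac{Y^{1/q}\,dY}{(X+Y)^{1+2/r}}\le CX^{-1/r}.
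\]
The Fourier series of the logarithm gives the energy
\begin{align*}
\mathcal E(x)&:=-\iint\log|w-w'|\,d\nu\,d\nu=\frac14\iint e^{-|y-y'|}\mu(y)\mu(y')\,dy\,dy'\\
&=\frac12\int\Bigl(\int_y^\infty e^{y-y'}\mu(y')\,dy'\Bigr)^2dy
=\frac{q^2}{2\mathrm B^2}\int e^{2x+2y}\psi(X+Y)^2\,dy .
\end{align*}
The first line shows that $\mathcal E(x)\le\pi^2\tau^2/4$.

Let $n=\lceil\tau\rceil$. Choose $w_i$ with law $\nu_+$ and $w_j'$ with law $\nu_-$, all independent, and take expectations in Lemma~\ref{lem:cauchy}(3). All distances are at most $2$, so the logarithm on the left has expectation at least $-n^2\mathcal E(x)/(2\tau^2)-n\log2$. Also $\mathbb E|w_i-w_j'|^{-1}\le CX^{-2}/\tau$. Use concavity of the logarithm on the right, and multiply by $\tau/n$. This gives
\[
\int\varphi_A\,d\nu\le\frac n{2\tau}\mathcal E(x)+\frac\tau n\Lambda_n(A/z)+\tau\log\Bigl(2ne^{-x}+\frac{Cn^2}{X^2\tau}\Bigr).
\]
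Here $\frac n{2\tau}\mathcal E(x)\le\frac12\mathcal E(x)+\pi^2\tau/8$, $n\le CX^{-1/r}$ and $\tau\log^+(1/\tau)\le1$. Average over $\theta$, and apply Lemma~\ref{lem:jensen} to $K=e^{-x}A$, for which $d\le1+2^pM/X$. We obtain
\[
\int_0^{2\pi}\!\!\int\varphi_A\,d\nu\,\frac{d\theta}{2\pi}\le\frac{\mathcal E(x)}2+\sum_j\log^+\frac{s_j(A)e^{-x}}{1-\delta}+CX^{-1/r}\bigl(|x|+\log(2+M)\bigr).
\]

\emph{Conclusion.} Integrate against $p^2X\,dx$ over $x<0$. We have $\int_{\mathbb R}\log^+(se^{-x})p^2e^{px}dx=s^p$ and $(1-\delta)^{-p}\alpha M\le\alpha M+C$. Hence
\[
\mathcal I(\varphi_A)\le\frac{p^2q^2}{4\mathrm B^2}\iint e^{2x+2y}X\psi(X+Y)^2\,dx\,dy+\alpha M+C\log(2+M).
\]
The same argument for fixed $w$, with the sign of the measure reversed, bounds $-\mathcal I(\varphi_B)$. There the factor $X$ becomes $Y$ and $\alpha M$ becomes $\beta M$. Since $R^{2/r}\psi(R)\le1$,
\[
\iint e^{2x+2y}(X+Y)\psi(X+Y)^2\,dx\,dy=\frac{\mathrm B}{pq}\int_0^1R^{2/r}\psi(R)^2\,dR\le\frac{\mathrm B}{pq}\int_0^1\psi .
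\]
Add the two bounds and compare with \eqref{eq:linear}. As $\eta\to0$, $\int_0^1\psi\to2/(r-2)$, so
\[
M+C\log(2+M)\ge\frac{pq}{2\mathrm B\,(r-2)}\ge\frac{2\sin\pi\alpha}{\pi\alpha\beta\,(r-2)}-C .
\]
The last step uses that $pq/\mathrm B$ is smooth in $r\in[2,3]$ and $\mathrm B(\alpha,\beta)=\pi/\sin\pi\alpha$. Multiplying by $\alpha^\alpha\beta^\beta$ proves the proposition, since we may assume $M\le C/(r-2)$.
\end{proof}

\section{Main results}
\begin{proof}[{\bf Proof of Theorem~\ref{thm:op}}]
Propositions~\ref{prop:transfer}, \ref{prop:entire} and~\ref{prop:oplower} give $L_{p,q}=\gamma_m$. It remains to estimate $\gamma_m$.

For $\phi(z)=z$ we have $h_\phi(z)-\frac12=-\sum_{n\ge1}2z/(z^2+4\pi^2n^2)$. On $|z|\le\pi/2$, its modulus is largest exactly at $z=\pm i\pi/2$, where its value is $\mp i(\frac2\pi-\frac12)$. So $\gamma_1\le2/\pi$. For $\phi(z)=z+tz^3$, the derivative of $h_\phi(\pm i\pi/2)$ at $t=0$ is $\pm i\pi^3/16$. Thus for small $t>0$, \eqref{eq:adm} is strict with $\rho=2/\pi$ and $w=1/2$. By continuity, $\gamma_3<2/\pi$.

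Now let $\gamma_m<\rho<1$, and let $\phi,w$ satisfy \eqref{eq:adm} strictly. Let $\Omega$ be the closed disc with centre $w$ and radius $\max\{|w|,|1-w|\}$. For $\lambda\in\Omega$ and $0<|z|\le1/\rho$ we have $|h_\phi(z)-\lambda|<\rho\le1/|z|$. Hence $(1-e^{\phi(z)})^{-1}=h_\phi(z)-1/z$ lies outside $\Omega$. Since $0,1\in\Omega$, it follows that $e^\phi$ takes values in an open disc or half-plane that omits $0$. So $\operatorname{Im}\phi$ ranges in an interval of length at most $\pi$ on $|z|\le1/\rho$. If $m\le2$, then $\phi(i/\rho)-\phi(-i/\rho)=2i/\rho$, and therefore $\rho\ge2/\pi$. Thus $\gamma_1=\gamma_2=2/\pi$.

For general $m$, put $\eta=\rho-\frac12$. Then $|h_\phi-w|\le\eta$, $|h_\phi|\le\rho$ and $\frac12-\eta\le|w|\le\rho$. At $z_0=\bar w/(\rho|w|)$ and $z_1=mz_0/(m+1)$, the identity $e^\phi-1=(1/z-h_\phi)^{-1}$ gives
\[
|e^{\phi(z_0)}-1|\ge\frac1{3\eta},\qquad|e^{\phi(z_1)}-1|\le\frac m\rho\le2m .
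\]
Proposition~\ref{prop:known}(5) gives $|\phi'|\le\pi m\rho/2$, so $|\phi(z_0)-\phi(z_1)|\le\pi/2$. Hence $1/(3\eta)\le1+e^{\pi/2}(2m+1)\le16m$, which is the lower bound.

The upper bound is clear for $m<8$. For $m\ge8$, let $N$ be the least odd integer greater than $m$. Put $u=z/2$, and let $\phi$ be the Taylor polynomial of order $m$ of $\log\frac{1+u}{1-u}$. The remainder is $\delta=2\int_0^uv^{N-1}(1-v^2)^{-1}dv$. For $|u|\le1-4/N$, we have $|1-v^2|\ge\frac12|1-u^2|$ on the segment $[0,u]$, so
\[
|\delta|\le\frac{4|u|^N}{N|1-u^2|}\le|u|^N\le\frac{|u|}4 .
\]
Using $|e^{-\delta}-1|\le2|\delta|$, we get
\[
\Bigl|h_\phi(z)-\frac12\Bigr|=\left|\frac{(1-u^2)(e^{-\delta}-1)}{2u\bigl(2u+(1+u)(e^{-\delta}-1)\bigr)}\right|\le\frac4N .
\]
For $\rho=\frac12+\frac4N$ we have $1/(2\rho)\le1-4/N$. So \eqref{eq:adm} holds with $w=1/2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sch}}]
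Propositions~\ref{prop:frac} and~\ref{prop:schlower} show that $(r-2)K_{p,q}^r\to\kappa(\alpha)$ as $r\downarrow2$. Since $(r-2)\zeta(r-1)\to1$, the first limit follows.

H\"older's inequality gives $K_{p,q}\ge1/2$. Given $\gamma>1/2$, Theorem~\ref{thm:op} and Proposition~\ref{prop:entire} provide a graded pair of some type $(p_0,q_0)$ with $\|a\|\|b\|\le\gamma$. As $r\to\infty$, we have $\|a\|_p\|b\|_q\to\|a\|\|b\|$. Proposition~\ref{prop:transfer} now gives $\limsup K_{p,q}\le\gamma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Apply Proposition~\ref{prop:transfer} to the graded pair of Proposition~\ref{prop:volterra}. The Schatten estimate for that pair is strict, so it absorbs a sufficiently small loss. If $\ker T\cap\ker T^*$ is infinite-dimensional, use Lemma~\ref{lem:stable}, which has no loss.

By Theorem~\ref{thm:op}, $2/\pi$ cannot be lowered for any $r\in(2,6]$. By Theorem~\ref{thm:sch}, an absolute constant in the second inequality must be at least $\sqrt{\kappa(\alpha)}$ for every $\alpha$. Since $\kappa(\alpha)\to2$ as $\alpha\to0$, it must be at least $\sqrt2$.
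\end{proof}

\end{document}
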